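\documentclass[pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\avg}[1]{\langle#1\rangle}

\begin{document}
\title{Dimer rung insulator and dimer checkerboard solid of strongly attractive bosons on a three-body constrained ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the unit-filling phases of bosons on a two-leg ladder with onsite attraction $U<0$, rung repulsion $V>0$ and a three-body constraint. The results are proved in the thermodynamic limit, for every fixed $V$ and all sufficiently large $|U|$. The dimer rung insulator (DRI), predicted for this model by cluster mean-field theory, is the unique gapped ground state when the rung hopping exceeds $t_\perp^c=t\,[1-(V+8t^2/3\pi V)/2|U|]$, where $t$ is the leg hopping. Below $t_\perp^c$ it is replaced by a twofold degenerate dimer checkerboard solid, although the model has no interaction along the legs. Both statements hold outside a window of width $O(|U|^{-3/2}\ln|U|)$ around $t_\perp^c$. We also obtain the asymptotically exact gap of the DRI and the order parameter of the solid. The isotropic ladder is a DRI for every $V$, but a nearly critical one, with leading gap $4t^2(V+8t^2/3\pi V)/U^2$.
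\end{abstract}

\maketitle

\section{Introduction}

Ultracold bosons in optical lattices realize the Bose-Hubbard model with adjustable hopping and interactions, and they have brought the superfluid to Mott insulator transition into the laboratory~\cite{jaksch,greiner}. An attractive Bose gas normally collapses. Strong three-body loss can prevent this by forbidding triple occupation of a site, and the constrained gas then passes from an atomic superfluid to a dimer superfluid as the attraction grows~\cite{daley}. Virtual hopping makes neighboring dimers repel each other~\cite{diehl}. On the square lattice, an additional nearest neighbor repulsion stabilizes a dimer checkerboard solid (DCS)~\cite{chen}.

Two-leg ladders support insulators that have no counterpart in a single chain. Hardcore bosons at half filling form a rung Mott insulator, in which one particle is shared by the two sites of each rung~\cite{carrasquilla,crepin}. This phase continues to attract attention~\cite{carfora,parsonage}. In fermionic ladders with strong rung repulsion, a related insulator competes with a density wave, and an effective transverse-field Ising chain describes the competition~\cite{tsuchiizu,orignac}.

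Singh, Mishra, Pai and Das~\cite{singh} studied attractive three-body constrained bosons on a ladder with repulsion $V$ on the rungs only, a choice made to avoid density-wave order. Using cluster mean-field theory (CMFT), they found a dimer rung insulator (DRI) at unit filling. They left its stability in the thermodynamic limit as an open question. Padhan \emph{et al.}~\cite{padhan} later found the analogous pair insulator by the density matrix renormalization group, at $V=0$ and with a rung hopping three times the leg hopping. To our knowledge, neither the existence of the DRI at $V>0$ nor its extent has been established by a controlled method.

In this paper we settle both questions at strong attraction. We prove that the DRI exists and find its gap. We also prove that the same Hamiltonian has a second insulating phase, a DCS, and we locate the boundary between the two, including its first correction in $1/|U|$. This correction is essential, because at leading order the isotropic ladder lies exactly on the boundary.

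Closeness to the boundary is also the main difficulty. Existing stability theorems for gapped free fermions~\cite{hastings,deroeck} require an interaction that is small compared with the gap, whereas in the isotropic ladder the two are of the same order. We overcome this by subtracting the Hartree-Fock term and integrating out the degrees of freedom in four stages. The tools are established ones: strong-coupling transformations~\cite{macdonald,datta}, fermionic tree expansions~\cite{abdesselam,salmhofer}, and the deduction of a gap from decay in imaginary time~\cite{deroeck}. The use of a mass counterterm near an Ising point follows the constructive theory of classical Ising models~\cite{spencer,giuliani}.

Section II introduces the model and the estimates on which the method rests. Section III contains the results, their proofs and a comparison with CMFT. We conclude in Sec.~IV.

\section{Model and method}

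We consider a periodic ladder with an even number $L$ of rungs and the Hamiltonian
\begin{align}
H={}&-t\sum_{\alpha,i}(a^\dagger_{\alpha,i}a_{\alpha,i+1}+\mathrm{H.c.})
-t_\perp\sum_i(a^\dagger_{1,i}a_{2,i}+\mathrm{H.c.})\nonumber\\
&+\frac U2\sum_{\alpha,i}n_{\alpha,i}(n_{\alpha,i}-1)+V\sum_i n_{1,i}n_{2,i}-\mu N .
\label{eq:H}
\end{align}
Here $\alpha=1,2$ labels the legs, $N$ is the particle number, and $(a^\dagger_{\alpha,i})^3=0$. The Hamiltonian commutes with $N$, with translations, and with the leg exchange $R=\prod_iR_i$. We set $t=1$ and write
\begin{equation}
u=-U,\quad \eps=1/u,\quad \ell=\ln u,\quad \mu=-\tfrac u2+V+\nu .
\end{equation}
Throughout, we fix $V>0$, a number $0<\theta<1$ and a compact interval $I\subset(0,\infty)$. We assume that $|\nu|\le\theta V$, that $t_\perp\in I$ and that $u$ is large. Unless stated otherwise, the constants $c$, $C$ and those implied by $O(\cdot)$ depend only on $V$, $\theta$ and $I$.

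Up to a constant, $H=uA+D+T$, where $T$ is the hopping and
\begin{align}
A&=\tfrac12\sum_{\alpha,i}n_{\alpha,i}(2-n_{\alpha,i}),\nonumber\\
D&=\sum_i\big[Vn_{1,i}n_{2,i}-(V+\nu)(n_{1,i}+n_{2,i}-2)\big].
\label{eq:AD}
\end{align}
Both $A$ and $D$ are nonnegative. On a rung, $uA+D$ vanishes for the one-dimer states $\ket{\!\uparrow}=\ket{20}$ and $\ket{\!\downarrow}=\ket{02}$, on which we define Pauli matrices $\sigma^{x,y,z}$. We call the other seven states defects. The \emph{light} defects $\ket{00}$ and $\ket{22}$ have energies $2(V\pm\nu)$. The five \emph{heavy} defects contain a singly occupied site and have energy at least $u/2$. Let $P$ project on the states without defects.

\emph{Strong-coupling transformation.} We write operators as sums $\sum_\Lambda\Phi_\Lambda$ of terms supported on arcs $\Lambda$ of consecutive rungs. Such a sum is called $O(\eps^n)$ if
\begin{equation}
\sup_i\sum_{\Lambda\ni i}b^{|\Lambda|}\|\Phi_\Lambda\|=O(\eps^n),
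\label{eq:local}
\end{equation}
where $b$ is a large fixed number. Suppose that $S$ is a sum of two-rung terms of norm $s_0=O(\eps)$. Each commutator with $S$ lengthens an arc by at most one rung. The $n$th term in the expansion of $e^S\Phi_\Lambda e^{-S}$ therefore has weighted norm at most $\binom{|\Lambda|+n}{n}(2bs_0)^nb^{|\Lambda|}\|\Phi_\Lambda\|$. The series below thus converge uniformly in $L$, provided we start from a larger $b$.

Decompose $T=T_{-1}+T_0+T_1$ with $[A,T_k]=kT_k$, and let $S_1=\eps(T_1-T_{-1})$. Since $[S_1,uA]=-T_1-T_{-1}$, the operator $H_1=e^{S_1}He^{-S_1}$ is
\begin{align}
H_1={}&uA+D+T_0+\eps[T_1,T_{-1}]+[S_1,D+T_0]\nonumber\\
&+\tfrac12[S_1,[S_1,D+T_0]]\nonumber\\
&+\tfrac13[S_1,[S_1,T_1+T_{-1}]]+O(\eps^3).
\end{align}
We have $DP=T_0P=0$. Moreover, on a bipartite lattice an odd number of hops cannot connect two states in which all occupations are even. Hence
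\begin{equation}
PH_1P=-\eps PT_{-1}(1-\eps D)T_1P+O(\eps^3).
\label{eq:PH1P}
\end{equation}
The intermediate state has $D=V$ if the dimer is broken across a rung, and $D=2V$ if it is broken along a leg. The second process requires antiparallel neighboring spins.

At order $\eps$, a dimer can also hop along a leg and create two light defects. The corresponding term of $H_1$ is $G+G^\dagger$, where
\begin{equation}
G=-2\eps\sum_i\big(\ket{00,22}+\ket{22,00}\big)
\big(\bra{\uparrow\downarrow\!}+\bra{\downarrow\uparrow\!}\big)_{i,i+1}.
\end{equation}
It satisfies $[A,G]=0$ and $[D,G]=4VG$. We remove it with $S_2=(G-G^\dagger)/4V$, and set $\tilde H=e^{S_2}H_1e^{-S_2}$. This adds $-PG^\dagger GP/4V+O(\eps^3)$ to Eq.~(\ref{eq:PH1P}). Up to a constant and $O(\eps^3)$ terms, we obtain
\begin{align}
P\tilde HP=\sum_i\big[&-h\sigma^x_i+(K+\lambda)\sigma^z_i\sigma^z_{i+1}\nonumber\\
&-\lambda(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1})\big],
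\label{eq:eff}
\end{align}
with
\begin{equation}
h=2t_\perp^2\eps(1-V\eps),\quad K=2\eps(1-2V\eps),\quad\lambda=\frac{\eps^2}{V}.
\end{equation}

We shall use two further properties of the local terms of $\tilde H$.

(S1) Each term of $T_0$ annihilates every state with no heavy defect on its arc.

(S2) When restricted to states with no heavy defect on its arc, no term of order $\eps$ connects a defect-free state to a state with defects.

Property (S1) holds because $T_0$ needs a singly occupied site. For (S2), only $\eps[T_1,T_{-1}]$ and $[S_2,D]=-G-G^\dagger$ survive the restriction. The first reduces to single-link terms, whose defect-creating part is exactly $G+G^\dagger$.

All terms can be chosen to commute with $N$ and $R$ and to be translation covariant. Terms with $|\Lambda|>L/2$ have a total norm that is exponentially small in $L$. We discard them, which affects none of the conclusions below.

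\emph{Reference chain.} We now conjugate $\tilde H$ by $\prod_{i\,\mathrm{odd}}R_i$, which reverses $\sigma^y$ and $\sigma^z$ on alternate rungs. The result is still translation invariant, and the original translation becomes the new one times $R$. With $X_i=\sigma^x_i$, $Y_i=\sigma^y_i\sigma^y_{i+1}$ and $Z_i=\sigma^z_i\sigma^z_{i+1}$, Eq.~(\ref{eq:eff}) becomes $H_0-\lambda\sum_iQ_i$, where
\begin{align}
H_0&=-\sum_i(h_0X_i+J_zZ_i+J_yY_i),\\
Q_i&=X_iX_{i+1}-\tfrac2\pi(X_i+X_{i+1}-Y_i)-\tfrac2{3\pi}Z_i,
\label{eq:Q}
\end{align}
and
\begin{equation}
h_0=h+\tfrac{4\lambda}\pi,\quad J_z=K+\lambda+\tfrac{2\lambda}{3\pi},\quad J_y=-\lambda-\tfrac{2\lambda}\pi .
\end{equation}
The subtraction in Eq.~(\ref{eq:Q}) is the familiar Hartree-Fock decoupling~\cite{sen,vionnet}, evaluated in the critical Ising chain. Here it is only a rearrangement, and $Q_i$ is retained.

The chain $H_0$ is a free fermion model~\cite{lsm,pfeuty}. Its excitation energies $\omega_k=2|h_0-J_ze^{-\ii k}-J_ye^{\ii k}|$ satisfy
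\begin{align}
\tfrac14\omega_k^2=m^2+(1-\cos k)\big[&2h_0(J_z+J_y)\nonumber\\
&-4J_zJ_y(1+\cos k)\big],
\label{eq:disp}
\end{align}
where $m=h_0-J_z-J_y$. Explicitly,
\begin{equation}
m=\frac{2(t_\perp^2-1)}{u}+\frac{2V(2-t_\perp^2)}{u^2}+\frac{16}{3\pi Vu^2}.
\label{eq:m}
\end{equation}
The bracket in Eq.~(\ref{eq:disp}) is positive, so the minimum of $\omega_k$ is $\omega_0=2|m|$.

\emph{Fermion representation.} We cannot simply project out the defects, because an infinite ladder contains a finite density of them. Instead we give each rung eight fermion modes, $c$ and $f_1,\dots,f_7$. The states $\ket\pm=(\ket{\!\uparrow}\pm\ket{\!\downarrow})/\sqrt2$ are identified with the $f$ vacuum, with $c$ empty or occupied, respectively. We choose the seven defect states to be eigenstates of $R_i$. Defect $a$, of energy $E_a$, is represented by one fermion $f_a$, with the occupation of $c$ chosen so that the fermion parity equals $R_i$. All other Fock states of the rung are unphysical, and each of them contains an $f$ fermion.

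We replace $uA+D$ by $\sum_{a,i}E_af^\dagger_{a,i}f_{a,i}$. Every other term $\Phi_\Lambda$ is extended by zero to states that are unphysical somewhere in $\Lambda$. Since the terms commute with $R$, the Jordan-Wigner transformation turns them into even local polynomials in the fermions. The boundary condition is antiperiodic for $R=+1$ and periodic for $R=-1$. We call the two fermion Hamiltonians $\hat H^+$ and $\hat H^-$. The spectrum of the ladder consists of the even physical levels of $\hat H^+$ and the odd physical levels of $\hat H^-$.

The projector $P$ is now the projector on the $f$ vacuum. In terms of the Majorana components $\gamma_{2i-1},\gamma_{2i}$ of $c_i$, we identify
\begin{equation}
X_i=\ii\gamma_{2i-1}\gamma_{2i},\quad Z_i=\ii\gamma_{2i}\gamma_{2i+1},\quad Y_i=-\ii\gamma_{2i-1}\gamma_{2i+2}.
\end{equation}
For either boundary condition we interpolate by
\begin{equation}
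\hat H(s)=\hat H_0+sW,\qquad \hat H_0=H_0+\sum_{a,i}E_af^\dagger_{a,i}f_{a,i},
\end{equation}
where $W=\hat H-\hat H_0$. We write $W$ normal ordered in the $f$'s and antisymmetrized in the $\gamma$'s.

\emph{Tree expansion.} We study imaginary-time correlations in the projected ensemble $\mathrm{Tr}\,Pe^{-\beta\hat H(s)}$. By Wick's theorem, their power series in $s$ are Grassmann Gaussian integrals with the interaction $\cV=-s\int_0^\beta W\,d\tau$. The covariance $\Gamma$ of the $\gamma$'s is the thermal one of $H_0$, with equal-time value $\frac12\avg{[\gamma,\gamma']}$. The covariance of $f_a(\tau)$ and $f_a^\dagger(\tau')$ is $e^{-E_a(\tau-\tau')}$ for $\tau>\tau'$ and zero otherwise.

Let $x$ collect the species, position and time of a Grassmann field $\psi$. Consider an even interaction $\cV=\sum_{n\ge2}\int v_n\,\psi(x_1)\cdots\psi(x_n)$ with antisymmetric kernels, which may contain delta functions in time. We drop constants and define
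\begin{equation}
\|\cV\|_r=\sum_nr^n\sup_{x_1}\int dx_2\cdots dx_n\,|v_n|\,e^{g\,\mathrm{diam}\{\tau_j\}},
\end{equation}
where $g\ge0$ and times are measured on a circle of length $\beta$. For $b$ large enough, an operator that is $O(\eps^n)$ in the sense of Eq.~(\ref{eq:local}) gives an interaction with $\|\cdot\|_{27}=O(\eps^n)$.

A covariance $\Gamma'$ has constants $(\delta,\kappa)$ if
\begin{align}
&\big|\mathrm{Pf}\,[(\mathbf e_j\!\cdot\mathbf e_k)\,\Gamma'(x_j,x_k)]_{j,k\le2n}\big|\le\delta^{2n},\nonumber\\
&\sup_x\int dx'\,|\Gamma'(x,x')|\,e^{g\,\mathrm{dist}(\tau,\tau')}\le\kappa
\label{eq:constants}
\end{align}
for all $n$, all points $x_j$ and all real unit vectors $\mathbf e_j$. Integrating out a Gaussian field $\psi'$ with this covariance replaces $\cV$ by
\begin{equation}
\ln\big\langle e^{\cV(\psi+\psi')}\big\rangle_{\Gamma'}=\sum_{p\ge1}\frac1{p!}\cW_p(\cV,\dots,\cV),
\end{equation}
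where $\cW_p$ is multilinear. The following bound is standard~\cite{salmhofer,pedra}. We include the counting because the dependence on $r$ matters.

\begin{lemma}
If $r\ge\delta$, then
\begin{equation}
\frac1{p!}\|\cW_p(\cV_1,\dots,\cV_p)\|_r\le\Big(\frac{8\kappa}{r^2}\Big)^{p-1}\prod_j\|\cV_j\|_{3r}.
\end{equation}
\end{lemma}

\begin{proof}
The tree formula~\cite{abdesselam,salmhofer} expresses $\cW_p$ as a sum over trees on $p$ labeled vertices. Each line contracts one field from each of its two ends. The other fields are either external or contracted in a Pfaffian of the form (\ref{eq:constants}), with the $\mathbf e_j$ averaged over a probability measure. For a monomial of degree $n$ with $d$ tree lines, the choices of fields, the Pfaffian and the external weights contribute at most
\[
\frac{n!}{(n-d)!}(r+\delta)^{n-d}\le d!\,r^{-d}(3r)^n .
\]
Root the tree at the vertex that carries the fixed external point, and integrate from the leaves. Each line gives a factor $\kappa$. The exponential weight is absorbed because the diameter is subadditive along the tree. Finally $\sum_jd_j=2p-2$, and for $p\ge2$ Cayley's formula gives
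\[
\sum_{\rm trees}\prod_jd_j!=(p-2)!\binom{3p-3}{p-2}\le p!\,8^{p-1}.\qedhere
\]
\end{proof}

We call $\zeta=8\kappa r^{-2}\|\cV\|_{3r}$ the expansion parameter of the integration.

Next we split the Majorana covariance as $\Gamma=\Gamma_>+\Gamma_<$. The fast part $\Gamma_>$ is the covariance of $H_0$ with $h_0$ replaced by $h_0+\eps^{3/2}\,\mathrm{sgn}\,m$. The slow part $\Gamma_<$ is the remainder.

\begin{lemma}
Let $m\neq0$ and $0\le g<2|m|$, and let $L$ and $\beta$ be sufficiently large. The four covariances have the following constants.
\begin{center}
\begin{tabular}{lcc}
\hline
covariance & $\delta^2$ & $\kappa$\\ \hline
heavy $f$ & $1$ & $C\eps$\\
light $f$ & $1$ & $C$\\
$\Gamma_>$ & $1$ & $C\eps^{-3/2}$\\
$\Gamma_<$ & $\;C\eps^{1/2}\ell\;$ & $C/(2|m|-g)$\\ \hline
\end{tabular}
\end{center}
Moreover, the equal-time values of $\Gamma_>$ differ from those of the infinite critical Ising chain at zero temperature by $O[\ell\,(|m|+\eps^{3/2})/\eps]$.
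\end{lemma}

\begin{proof}
For the first three rows we argue as in Ref.~\cite{bru}. Take several copies of the free system and combine their operators with the components of $\mathbf e_j$. The Pfaffian is then a time-ordered expectation of operators of norm one, with normal ordering or antisymmetrization at equal times. For the $f$'s it is a vacuum expectation of a product of contractions, and for the $\gamma$'s H\"older's trace inequality applies. In both cases it is bounded by one. The values of $\kappa$ for the $f$'s are $O(1/E_a)$, since $g=O(\eps)$.

For the rest of the proof we measure energies in units of $\eps$. The Fourier transform of $\Gamma$ is $2(\mathsf h_k-\ii k_0)^{-1}$. Here $\mathsf h_k$ is a Hermitian $2\times2$ trigonometric polynomial, linear in the couplings, with eigenvalues $\pm\omega_k$. By Eq.~(\ref{eq:disp}), for $|k|\le\pi$,
\[
\omega_k\ge c(\omega_0+|k|),\quad \omega_k-\omega_0\ge\frac{ck^2}{\omega_0+|k|},\quad|\omega_k'|\le\frac{C|k|}{\omega_k}.
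\]
For $L=\beta=\infty$ and $\tau>0$, the spatial Fourier transform of $\Gamma$ is $F(k)=(1+\mathsf h_k/\omega_k)e^{-\omega_k\tau}$. Put $y=\tau k^2/(\omega_0+|k|)$ and
\[
\mathcal I=\int_{-\pi}^{\pi}e^{-cy}dk\le C\tau^{-1}(1+\sqrt{\omega_0\tau}).
\]
Using $\tau^2\omega_k'^2\le C\tau y/\omega_0$ and $\int dk/\omega_k^2\le C/\omega_0$, we find
\begin{align*}
\|F\|_2^2&\le Ce^{-2\omega_0\tau}\min(1,\mathcal I),\\
\|F'\|_2^2&\le Ce^{-2\omega_0\tau}(1+\tau\mathcal I)/\omega_0 .
\end{align*}
By Carlson's inequality, the absolute sum of the Fourier coefficients of $F$ is at most $C(\|F\|_2+\|F\|_2^{1/2}\|F'\|_2^{1/2})$. Therefore
\[
\sum_j|\Gamma(j,\tau)|\le Ce^{-\omega_0\tau}\big[1+(\omega_0\tau)^{-1/4}\big].
\]
Negative $\tau$ follows by antisymmetry, and integration gives $\kappa\le C/(\omega_0-g)$. The covariance at finite $L$ and $\beta$ is a signed sum of translates of this one, so it obeys the same bound. Applying the result to $\Gamma$ and to $\Gamma_>$ gives the last two values of $\kappa$.

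Finally, compare $\Gamma_>$ with the covariance of another such chain, possibly critical, whose couplings differ by at most $d$. By the resolvent identity, the difference of the Fourier transforms has norm at most
\[
Cd\,(k_0^2+k^2)^{-1/2}(k_0^2+k^2+\eps)^{-1/2}.
\]
The integral of this function over $k_0\in\mathbb R$ and $|k|\le\pi$ is $O(d\ell)$. For the critical chain $d=O(|m|+\eps^{1/2})$ in the present units, which proves the last claim. For $\Gamma$ we have $d=\eps^{1/2}$. The Fourier sum then represents $\Gamma_<(x,x')$ as a scalar product of two vectors of squared length $O(\eps^{1/2}\ell)$. Gram's inequality and $\mathrm{Pf}^2=\det$ give the stated $\delta$. In these two estimates, the finite sums approach the integrals as $L,\beta\to\infty$ because $m\ne0$.
\end{proof}

\section{Results and discussion}

We first state the results. The mass $m$ is given by Eq.~(\ref{eq:m}), and the errors are measured by
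\begin{equation}
\eta=\frac{\ln u}{u}\big(|m|+u^{-3/2}\big).
\end{equation}

\begin{theorem}
There are constants $u_0$ and $C$, depending only on $V$, $\theta$ and $I$, such that the following holds whenever $u\ge u_0$, $|m|\ge Cu^{-5/2}\ln u$, and $L$ is even and sufficiently large.

\emph{(a) DRI.} If $m>0$, the ground state of $H$ is unique. It has $N=2L$, $R=1$ and zero momentum. The gap $\Delta$ to all other states satisfies
\begin{equation}
|\Delta-2m|\le C\eta .
\end{equation}

\emph{(b) DCS.} If $m<0$, the two lowest states $\psi_e$ and $\psi_o$ have $N=2L$, leg parities $+1$ and $-1$, and momenta $0$ and $\pi$. Their splitting vanishes as $L\to\infty$. All other states lie higher by at least $2|m|-C\eta>0$. There is an observable $O$, odd under $R$ and supported on an arc whose length does not depend on $L$, with $\|O\|\le1$ and $|\bra{\psi_o}O\ket{\psi_e}|\ge\frac12$.

\emph{(c) Order parameter.} Let $\mathcal M=\frac12|\bra{\psi_o}(n_{1,i}-n_{2,i})\ket{\psi_e}|$. For fixed $t_\perp<1$, the upper and lower limits of $\mathcal M$ as $L\to\infty$ both converge to $(1-t_\perp^4)^{1/8}$ as $u\to\infty$.
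\end{theorem}

Part (b) says that leg exchange and translation by one rung are both spontaneously broken, while their product is preserved. This is the symmetry of a checkerboard. In part (c), suitable superpositions of $\psi_e$ and $\psi_o$ have $\avg{n_{1,i}}=1\pm(-1)^i\mathcal M$ and $\avg{n_{2,i}}=1\mp(-1)^i\mathcal M$. The main step of the proof concerns the fermion Hamiltonians.

\begin{proposition}
There is a constant $C_1$ such that, for large $u$, $|m|\ge C_1\eps^{5/2}\ell$, large $L$ and all $0\le s\le1$, the following holds.

\emph{(i)} Each of $\hat H^\pm(s)$ has a unique ground state. It is not annihilated by $P$, and its gap is at least $2|m|-C_1\eta\ge|m|/2$.

\emph{(ii)} The ground-state expectation of an even observable $O$ on a fixed arc differs from its value at $s=0$ by at most $C_O(\eps^{1/2}+\eta/|m|)$.

\emph{(iii)} If $m>0$, then $\hat H^-(s)$ has an excitation of energy at most $2m+C\eta$ whose parity is opposite to that of the ground state.
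\end{proposition}

\begin{proof}
Let $s$ be complex with $|s|\le2$. To generate correlations of an operator $O$ of definite parity, we add a source $\int\chi(\tau)O(\tau)d\tau$ to $\cV$. Here $\chi$ is a Grassmann field that is not integrated, or a product of two such fields if $O$ is even. We scale the sources so that their norm $\|\cdot\|_{27}$ is at most $\eps^3$. We then integrate out the heavy, light, fast and slow fields in turn, applying Lemma~1 with $r=9$, $3$, $1$ and $\delta$. From here on, $\delta^2=C\eps^{1/2}\ell$ denotes the constant of $\Gamma_<$.

\emph{Heavy and light fields.} For the family of $f$ fields being integrated, write
\[
\cV=\cV_0+\cV_{\rm c}+\cV_{\rm a}+\cV_{\rm ca}+\cE .
\]
The first four parts are local in time. Their monomials contain, respectively, no field of the family, creators only, annihilators only, and both. The remainder $\cE$ is arbitrary. We claim that if $\zeta\le\frac12$, the integration gives
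\begin{equation}
\cV_0+O\big(\kappa\|\cV_{\rm c}\|\,\|\cV_{\rm a}\|+\|\cE\|\big).
\label{eq:defects}
\end{equation}
By Lemma~1, the terms containing $\cE$ sum to $O(\|\cE\|)$. In the other terms, every annihilator must be contracted with a strictly earlier creator. The first-order term is therefore $\cV_0$. In a connected term of higher order, the earliest vertex must belong to $\cV_{\rm c}$ and the latest to $\cV_{\rm a}$. Summing Lemma~1 over $p$, with at most $p^2$ choices for these two vertices, proves the claim.

For the heavy fields, $\|\cV\|=O(1)$ and $\zeta=O(\eps)$, and $\cE$ consists of the sources. By (S1), every monomial of $T_0$ belongs to $\cV_{\rm ca}$. Thus $\cV_0$, $\cV_{\rm c}$ and $\cV_{\rm a}$ are $O(\eps)$, and the error in Eq.~(\ref{eq:defects}) is $O(\eps^3)$.

For the light fields, this error becomes the new $\cE$. Now $\|\cV\|=O(\eps)$, so again $\zeta=O(\eps)$. By (S2), $\cV_{\rm c}$ and $\cV_{\rm a}$ are $O(\eps^2)$, and the error is again $O(\eps^3)$. The part of $W$ without $f$ fields is $P\tilde HP-H_0$. We are left with
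\begin{equation}
\cV'=s\lambda\int d\tau\sum_iQ_i+\cE',\qquad\|\cE'\|_3=O(\eps^3).
\end{equation}

\emph{Fast field.} Here $\zeta=O(\eps^{1/2})$, so the terms with $p\ge2$ have norm $O(\eps^{5/2})$. In the first-order term, one contraction of the quartic monomial $X_iX_{i+1}=-Y_iZ_i$ gives
\[
\avg X(X_i+X_{i+1})-\avg ZY_i-\avg YZ_i .
\]
Contractions of two even or of two odd Majorana operators vanish at equal times. In the critical Ising chain~\cite{pfeuty},
\[
\avg X=\avg Z=\frac2\pi,\qquad\avg Y=-\frac2{3\pi}.
\]
With these values the contraction cancels the quadratic part of $Q_i$ exactly. By Lemma~2, the actual values leave a quadratic term of size $\lambda\,O[\ell(|m|+\eps^{3/2})/\eps]=O(\eta)$. The new interaction $\cV''$ and its quadratic part $\cV''_2$ therefore obey
\begin{equation}
\|\cV''\|_1=O(\eps^2),\qquad\|\cV''_2\|_1=O(\eta).
\end{equation}

\emph{Slow field.} Since $\delta^2\eps^2=O(\eta)$, we have
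\[
\|\cV''\|_{3\delta}\le(3\delta)^2\|\cV''_2\|_1+(3\delta)^4\|\cV''\|_1\le C\delta^2\eta .
\]
The last expansion parameter is thus $\zeta\le C\eta/(2|m|-g)$. All constants so far are independent of $g$. For $C_1$ large, $\zeta\le\frac12$ whenever $0\le g\le2|m|-C_1\eta$. The final interaction $\cW$ then satisfies
\begin{equation}
\|\cW\|_\delta\le C\delta^2\eta
\label{eq:final}
\end{equation}
uniformly for large $\beta$.

The four integrations define an analytic function of $s$ in $|s|<2$. Its source coefficients have the same Taylor series as the truncated correlations, which are ratios of entire functions. The two therefore agree for $0\le s\le1$, where $\mathrm{Tr}\,Pe^{-\beta\hat H(s)}>0$.

\emph{Proof of} (i). Take $g=2|m|-C_1\eta$. Let $E_*$ be the lowest eigenvalue of $\hat H(s)$ whose eigenprojection $\Pi_*$ satisfies $P\Pi_*\ne0$, and let $\rho\propto\Pi_*P\Pi_*$ have unit trace. As $\beta\to\infty$, the correlation of $O^\dagger$ and $O$ at times $\beta/2+\tau$ and $\beta/2$ tends to
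\[
\mathrm{Tr}\,\rho\,O^\dagger e^{-\tau[\hat H(s)-E_*]}O .
\]
Choose an eigenvector $\psi$ of $\rho$ with eigenvalue $w>0$. Let $\phi$ be any eigenvector of $\hat H(s)$ orthogonal to $\psi$, with energy $E_\phi$. Both can be taken to have definite parity. For $O=\ket\phi\bra\psi$, the truncated correlation tends to $we^{-\tau(E_\phi-E_*)}$. By Eq.~(\ref{eq:final}) and Fatou's lemma, its integral against $e^{g\tau}$ is finite. Hence $E_\phi>E_*+g$, which proves (i).

\emph{Proof of} (ii). Take $g=0$ and follow the part of the interaction that is linear in the source. By Lemma~1, each integration changes it by its first-order Gaussian average, up to a relative error $O(\zeta)$. The four first-order averages compose to the expectation at $s=0$. The four values of $\zeta$ are $O(\eps)$, $O(\eps)$, $O(\eps^{1/2})$ and $O(\eta/|m|)$. In the last step no power of $\delta$ is lost, because every monomial contains the two source fields.

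\emph{Proof of} (iii). Let $w_2$ be the kernel of $\cW$ that is quadratic in $\gamma$. Its norm is $O(\eta)$ by Eq.~(\ref{eq:final}). The exact two-point function differs from $\Gamma$ by $\pm2\Gamma w_2\Gamma$. For periodic boundary conditions, consider the odd operator $B=L^{-1/2}\sum_i\gamma_{2i}$, which obeys $B^2=1$. It belongs to the $k=0$ mode, whose free covariance decays as $e^{-2m|\tau|}$. Therefore, as $\beta\to\infty$,
\[
\big|\avg{B(\tau)B}-e^{-2m\tau}\big|\le C\eta/m .
\]
If $\Delta'$ is the lowest excitation energy with opposite parity, then $\avg{B(\tau)B}\le e^{-\Delta'\tau}$. Setting $\tau=1/m$ gives $\Delta'\le2m+C\eta$, provided $C_1$ is large enough.
\end{proof}

It remains to return from the fermions to the ladder. We use quasi-adiabatic continuation, in the following form~\cite{wen,bachmann,nsy}. Suppose that along a smooth path of exponentially decaying spin interactions, or even fermion interactions, a group of lowest levels is separated from the rest by a gap uniform in $L$. Then the corresponding spectral projections are related by a unitary that commutes with the common symmetries. This unitary maps a local observable to one that can be approximated within distance $d$, with an error that decays faster than any power of $d$. The approximant depends only on the interactions in that neighborhood.

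\begin{proof}[Proof of the Theorem]
\emph{Physical states.} At $s=1$, the set $\mathcal D$ of unphysical rungs is conserved. In a sector with $\mathcal D\ne\emptyset$, all extended terms that touch $\mathcal D$ vanish, and each rung of $\mathcal D$ costs at least $\min_aE_a$. Take the lowest state of this sector and replace the rungs of $\mathcal D$ by $\ket+$. The restored terms of $T_0$ have zero expectation, because they either annihilate $\ket+$ or change its particle number. The other restored terms contribute $O(\eps)|\mathcal D|$. The sector therefore lies at least $\min_aE_a-C\eps$ above the ground state. Since $m=O(\eps)$, the states in parts (i) and (iii) of the Proposition are physical. The ground states have $N=2L$, because $N$ is conserved and they are not annihilated by $P$.

\emph{Parities and energies.} We extend the path $\hat H^\pm(s)$ beyond $s=0$. If $m>0$ we scale $J_z$ and $J_y$ to zero, and if $m<0$ we scale $h_0$ and $J_y$ to zero. By Eq.~(\ref{eq:disp}) the gap stays open. At the end point, the ground states have all $X_i=1$ in the first case and all $Z_i=1$ in the second. For $m>0$ both are even. For $m<0$ the antiperiodic one is even and the periodic one is odd. These parities are constant along the path.

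At the end point, the two states agree on all even observables supported away from the boundary bond. By quasi-adiabatic continuation, their energy densities at the rung opposite to that bond agree along the whole path, up to an error smaller than any power of $1/L$. Translation invariance, twisted by the boundary condition, then shows that the ground-state energies satisfy $E^+-E^-\to0$.

\emph{Parts} (a) \emph{and} (b). For $m>0$, the ground state of $\hat H^+$ belongs to the spectrum of the ladder, while that of $\hat H^-$ has the wrong parity. Parts (i) and (iii) give the two bounds on $\Delta$. For $m<0$ both ground states belong to the spectrum, and part (i) bounds the gap above them.

Undoing the Jordan-Wigner transformation, the path becomes a path of translation-invariant spin Hamiltonians. At its end point the ground states have zero momentum. The momenta are constant along the path, and the original translation contains an extra factor $R$. This gives the stated momenta.

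For $m<0$, the end point is the classical Ising chain, where $|\bra{\psi_o}\sigma^z_i\ket{\psi_e}|=1$. We transport $\sigma_i^z$ along the path, restrict it to physical states, and undo the sublattice rotation and the transformations $S_2$ and $S_1$. These operations preserve the matrix element and the oddness under $R$. They do not increase the norm, and they leave the operator quasilocal uniformly in $L$. Truncating it to a sufficiently long arc gives $O$.

\emph{Part} (c). We need a simple energy estimate, valid for the lowest even state in either phase. Let $w_1$ be the probability that a given site is singly occupied. The hopping $T_b$ on a link $b$ has no matrix element between states in which both ends are evenly occupied, so $|\avg{T_b}|\le C\sqrt{w_1}$. The trial state $\prod_i\ket+$ has zero energy and $D\ge0$, so $uw_1\le C\sqrt{w_1}$. Hence
\begin{equation}
w_1=O(\eps^2),\quad\avg{T_b}=O(\eps),\quad-C\eps L\le\avg H\le0 .
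\label{eq:apriori}
\end{equation}

Now fix $t_\perp<1$, and let
\[
O_n=\frac1{2n}\sum_{i=1}^n(-1)^i(n_{1,i}-n_{2,i}).
\]
The momenta of the two states imply $|\bra{\psi_o}O_n\ket{\psi_e}|=\mathcal M$ for every $n$. A single hop changes $O_n$ by at most $1/n$, and only $O(n)$ links change it at all. Thus Eq.~(\ref{eq:apriori}) gives
\[
\sum_\phi(E_\phi-E_e)|\bra\phi O_n\ket{\psi_e}|^2=\tfrac12\avg{[O_n,[H,O_n]]}\le\frac{C\eps}n .
\]
All states other than $\psi_e$ and $\psi_o$ have excitation energy at least $c\eps$, where $c$ now depends on $t_\perp$. It follows that
\[
0\le\bra{\psi_e}O_n^2\ket{\psi_e}-\mathcal M^2\le C/n+o(1)
\]
as $L\to\infty$, with $C$ independent of $u$. At fixed $n$, the transformations $S_1$ and $S_2$ change $O_n^2$ by $O(\eps)$. By part (ii) of the Proposition, $\avg{O_n^2}$ therefore converges as $u\to\infty$ to $n^{-2}\sum_{i,j}\avg{\sigma^z_i\sigma^z_j}$, evaluated in the Ising chain with $h/K=t_\perp^2$. As $n\to\infty$ this tends to $(1-t_\perp^4)^{1/4}$~\cite{pfeuty}, which proves (c).
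\end{proof}

We now discuss the resulting phase diagram. Solving $m=0$ and restoring $t$, we find that the two insulators are separated by
\begin{equation}
\frac{t_\perp^c}{t}=1-\frac1{2|U|}\Big(V+\frac{8t^2}{3\pi V}\Big).
\label{eq:boundary}
\end{equation}
The Theorem identifies the phase at every $t_\perp\in I$ outside a window of width $O(u^{-3/2}\ln u)$ around this line. The window is asymptotically narrower than the displacement of the line from $t_\perp=t$.

The solid appears because a dimer lowers its energy by breaking virtually onto an empty neighboring site. This favors placing successive dimers on opposite legs, with strength $K$. Resonance across the rung opposes the order, with strength $h$. In the isotropic ladder $h=K$ at leading order, and two smaller effects decide the outcome. First, breaking a dimer along a leg costs an extra energy $2V$, compared with $V$ across a rung. Second, neighboring rungs exchange their dimers through a virtual pair of light defects. These effects produce the two terms in the parentheses of Eq.~(\ref{eq:boundary}), and both favor the DRI.

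Consequently, for every $V>0$ and all sufficiently large $|U|$, the isotropic ladder is a DRI with gap
\begin{equation}
\Delta=\frac{4t^2}{U^2}\Big(V+\frac{8t^2}{3\pi V}\Big)+O(u^{-5/2}\ln u).
\label{eq:iso}
\end{equation}
This confirms the existence of the phase predicted in Ref.~\cite{singh}. Since the ground state is unique and gapped, all connected correlations, including those of single atoms and of dimers, decay exponentially~\cite{koma}. The leading term of Eq.~(\ref{eq:iso}) is not monotonic in $V$. It has a minimum at $V=\sqrt{8/3\pi}\,t\approx0.92t$.

The gap $\Delta$ is much smaller than the width of the density plateau. Because $\theta<1$ is arbitrary, the plateau at unit filling fills the interval $U/2<\mu<U/2+2V$ as $|U|\to\infty$, in both phases. It cannot extend more than $O(\eps)$ beyond this interval. Indeed, the empty or the full ladder has energy $2(V-|\nu|)L$, while by Eq.~(\ref{eq:apriori}) the energies at $N=2L$, which do not depend on $\nu$, are at least $-C\eps L$. The density as a function of $\mu$, which is the main diagnostic of Ref.~\cite{singh}, thus gives the same limiting plateau for the DRI and the DCS.

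The isotropic DRI is also far from a product of rung states. At $t_\perp=t$ we have $\eta/m\to0$, so by part (ii) of the Proposition its local correlations approach those of the critical Ising chain. In particular, as $|U|\to\infty$,
\begin{equation}
\avg{(a^\dagger_{1,i})^2a_{2,i}^2}\to\frac2\pi ,
\end{equation}
whereas the product state $\prod_i\ket+$ gives one.

As an illustration, take $U=-25t$ and $V=t$, one of the points examined in Ref.~\cite{singh}. The leading terms give $t_\perp^c\approx0.96t$ and, at $t_\perp=t$, $\Delta\approx0.012t$. The correlation length $K/m$ of the reference chain is then more than ten rungs, compared with at most four rungs in the clusters used there for this model. These numbers are only indicative, since we have not evaluated $u_0$.

\section{Conclusions}

We have established two insulating phases of the three-body constrained attractive ladder at unit filling, for any fixed rung repulsion and sufficiently strong attraction. The DRI is stable in the thermodynamic limit, and its gap is $2m$ up to a controlled error. For weaker rung hopping the ground state is a dimer checkerboard solid, whose order parameter tends to $[1-(t_\perp/t)^4]^{1/8}$. The boundary is given by Eq.~(\ref{eq:boundary}). It passes just below the isotropic point, which makes the isotropic DRI nearly critical, with a gap of order $U^{-2}$.

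The linear decrease of the gap and the exponent $1/8$ are those of an Ising transition. Our bounds do not reach the interior of the narrow window around $t_\perp^c$, however, so we have not proved that the transition is continuous. They also do not cover $V=0$, moderate attraction, or the superfluid phases. At moderate attraction, Eqs.~(\ref{eq:boundary}) and (\ref{eq:iso}) can be tested numerically, and the checkerboard order could be sought by site-resolved imaging while the rung hopping is lowered.

\begin{thebibliography}{99}
\bibitem{jaksch} D. Jaksch, C. Bruder, J. I. Cirac, C. W. Gardiner, and P. Zoller, Phys. Rev. Lett. \textbf{81}, 3108 (1998).
\bibitem{greiner} M. Greiner, O. Mandel, T. Esslinger, T. W. H\"ansch, and I. Bloch, Nature \textbf{415}, 39 (2002).
\bibitem{daley} A. J. Daley, J. M. Taylor, S. Diehl, M. Baranov, and P. Zoller, Phys. Rev. Lett. \textbf{102}, 040402 (2009).
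\bibitem{diehl} S. Diehl, M. Baranov, A. J. Daley, and P. Zoller, Phys. Rev. Lett. \textbf{104}, 165301 (2010).
\bibitem{chen} Y.-C. Chen, K.-K. Ng, and M.-F. Yang, Phys. Rev. B \textbf{84}, 092503 (2011).
\bibitem{carrasquilla} J. Carrasquilla, F. Becca, and M. Fabrizio, Phys. Rev. B \textbf{83}, 245101 (2011).
\bibitem{crepin} F. Cr\'epin, N. Laflorencie, G. Roux, and P. Simon, Phys. Rev. B \textbf{84}, 054517 (2011).
\bibitem{carfora} L. Carfora, C. W. Duncan, S. Kuhr, and P. Kirton, arXiv:2602.17427.
\bibitem{parsonage} C. Parsonage \emph{et al.}, arXiv:2611.32680.
\bibitem{tsuchiizu} M. Tsuchiizu and A. Furusaki, Phys. Rev. B \textbf{66}, 245106 (2002).
\bibitem{orignac} E. Orignac and R. Citro, Eur. Phys. J. B \textbf{33}, 419 (2003).
\bibitem{singh} M. Singh, T. Mishra, R. V. Pai, and B. P. Das, Phys. Rev. A \textbf{90}, 013625 (2014); arXiv:1407.7950.
\bibitem{padhan} A. Padhan, R. Parida, S. Lahiri, M. K. Giri, and T. Mishra, Phys. Rev. A \textbf{108}, 013316 (2023); arXiv:2304.11747.
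\bibitem{hastings} M. B. Hastings, arXiv:1706.02270.
\bibitem{deroeck} W. De Roeck and M. Salmhofer, Commun. Math. Phys. \textbf{365}, 773 (2019); arXiv:1712.00977.
\bibitem{macdonald} A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B \textbf{37}, 9753 (1988).
\bibitem{datta} N. Datta, R. Fern\'andez, J. Fr\"ohlich, and L. Rey-Bellet, Helv. Phys. Acta \textbf{69}, 752 (1996).
\bibitem{abdesselam} A. Abdesselam and V. Rivasseau, Lett. Math. Phys. \textbf{44}, 77 (1998).
\bibitem{salmhofer} M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. \textbf{99}, 557 (2000).
\bibitem{spencer} T. Spencer, Physica A \textbf{279}, 250 (2000).
\bibitem{giuliani} A. Giuliani, R. L. Greenblatt, and V. Mastropietro, J. Math. Phys. \textbf{53}, 095214 (2012).
\bibitem{sen} P. Sen and B. K. Chakrabarti, Phys. Rev. B \textbf{43}, 13559 (1991).
\bibitem{vionnet} G. Vionnet, B. Kumar, and F. Mila, arXiv:1701.08057.
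\bibitem{lsm} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) \textbf{16}, 407 (1961).
\bibitem{pfeuty} P. Pfeuty, Ann. Phys. (N.Y.) \textbf{57}, 79 (1970).
\bibitem{pedra} W. Pedra and M. Salmhofer, Commun. Math. Phys. \textbf{282}, 797 (2008).
\bibitem{bru} J.-B. Bru and W. de Siqueira Pedra, arXiv:1705.11149.
\bibitem{wen} M. B. Hastings and X.-G. Wen, Phys. Rev. B \textbf{72}, 045141 (2005).
\bibitem{bachmann} S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. \textbf{309}, 835 (2012).
\bibitem{nsy} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. \textbf{717}, 93 (2018).
\bibitem{koma} M. B. Hastings and T. Koma, Commun. Math. Phys. \textbf{265}, 781 (2006).
\end{thebibliography}

\end{document}
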